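\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sH}{\mathcal H}
\newcommand{\sA}{\mathcal A}
\newcommand{\sR}{\mathcal R}
\newcommand{\sE}{\mathcal E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ud}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

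\title[Ladyzhenskaya-Smagorinsky equations: the exponent $20/9$]{Pathwise uniqueness for the Ladyzhenskaya-Smagorinsky equations driven by a L\'evy noise: the sharp exponent $20/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Ladyzhenskaya-Smagorinsky equations, with a stress of order $p$ depending on the full velocity gradient and a multiplicative L\'evy noise. For square-integrable data we prove the existence and uniqueness of global pathwise solutions when $p\ge 20/9$. Without Newtonian viscosity the same holds for $12/5\le p\le4$. Both lower bounds are optimal when the force ranges over the dual of the energy space: for every smaller $p>2$ we construct a force and two solutions which start from rest and satisfy the energy equality. In particular, uniqueness does not extend to the scaling-critical exponent $11/5$.
\end{abstract}

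\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the well-posedness, in the energy class, of the system
\begin{equation}\label{spde}
\begin{cases}
\ud u+[(u\cdot\nabla)u-\dv S(\nabla u)+\nabla\mathsf p]\,\ud t\\
\hspace{1in}=f\,\ud t+G(u(t-))\,\ud W+\int_{E_0}K(u(t-),\xi)\,\ud\hat\pi(t,\xi),\\
\dv u=0,\qquad u|_{\partial\sO}=0,\qquad u(0)=u_0,
\end{cases}
\end{equation}
in a bounded open set $\sO\subset\R^d$. Here $W$ is a Wiener process, $\hat\pi$ is a compensated Poisson random measure and $f$ is a deterministic force. The stress $S$ is of order $p>2$. The model cases are $S(Z)=(1+|Z|^2)^{(p-2)/2}Z$ and the degenerate stress $S(Z)=|Z|^{p-2}Z$.

The deterministic equations go back to Ladyzhenskaya \cite{Lad} and Lions \cite{Lions}. For $d=3$ the energy is scaling-critical at $p=11/5$, while the classical uniqueness theorem for $L^2$ data needs a nondegenerate stress and $p\ge5/2$. Bul\'\i\v cek, Kaplick\'y and Pra\v z\'ak \cite{BKP}, building on \cite{BEKP}, reached $p\ge11/5$ for $u_0\in W^{1,p}$ and forces with fractional regularity in time. They note that uniqueness in the energy class is open below $5/2$. For $p<11/5$, Burczak, Modena and Sz\'ekelyhidi \cite{BMS} constructed non-unique distributional solutions. These lie in the energy class when $p<6/5$. The works \cite{BEKP,BKP,BMS} treat stresses depending on the symmetric gradient.

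For the stochastic equations, pathwise uniqueness is known for $p\ge(d+2)/2$, see Terasawa and Yoshida \cite{TY} and, for a L\'evy noise, Brze\'zniak, Liu and Zhu \cite{BLZ}. The more general frameworks of \cite{RSZ,KM} take a local monotonicity inequality as a hypothesis and do not by themselves lower this exponent. Our starting point is the article of Nguyen, Tawri and Temam \cite{NTT} on \eqref{spde} with $f=0$. Their Theorem 3.4 gives a unique pathwise solution for the nondegenerate stress when $p\ge d$ and $p>2$. The range $p\ge7/3$ is also stated there for $d=3$, but the argument has a gap (see Remark \ref{rem:73}).

Our main results are Theorems \ref{thm:main} and \ref{thm:sharp}. The first gives existence and pathwise uniqueness for $p\ge4(d+2)/(d+6)$, that is $p\ge20/9$ when $d=3$. It also covers the degenerate stress for $4d/(d+2)\le p\le4$, where we know of no earlier uniqueness theorem in the three-dimensional energy class. One would expect the true threshold to be $11/5$. The second theorem shows that this is false for general forces: when $d=3$, uniqueness fails for every $p>2$ below the exponents of the first.

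The classical uniqueness proof keeps only the part $\int|\nabla w|^2$ of the dissipation of a difference $w$. We use all of $\int(1+|\nabla u|)^{p-2}|\nabla w|^2$. To do so we write the transporting field as the divergence of an antisymmetric potential, which turns the convective term into a sum of Jacobians. This device is well known in other contexts \cite{CLMS,SSSZ}. What matters here is that it places $\nabla u$ and $\nabla w$ at the same point.

For the counterexample we look for two solutions $\tilde u\pm\tilde w$ and let the force absorb the equation of their mean, as for instance in \cite{BHP}. Fine oscillations of $\tilde u$ then act as a composite material in the equation of $\tilde w$. We find a large set of effective stresses by methods of homogenization \cite{Tartar}, using structures reminiscent of the extremal materials of Milton and Cherkaev \cite{MC}. The use of subsolutions and laminates comes from convex integration \cite{DLS,MRS,CT}. As in the work of Albritton, Bru\'e and Colombo \cite{ABC} for $p=2$, the solutions separate from rest at a point, but no spectral instability is used.

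Section \ref{sec:frame} fixes the setting and Section \ref{sec:results} contains the statements. The convective term is estimated in Section \ref{sec:conv}, and Theorem \ref{thm:main} is proved in Section \ref{sec:path}. Sections \ref{sec:relax}--\ref{sec:exact} are devoted to Theorem \ref{thm:sharp}. Section \ref{sec:ex} gives examples and lists what remains open.

\section{Mathematical framework}\label{sec:frame}

Let $d\ge2$, $p>2$ and $p'=p/(p-1)$. For an open set $D$, let $\sV(D)$ be the space of smooth divergence-free fields with compact support in $D$. We denote by $H$ and $X$ the closures of $\sV(\sO)$ in $L^2$ and $W^{1,p}_0$, so that $X\subset H\subset X'$. The $L^q$ norm is $\|\cdot\|_q$, and $\|v\|_X=\|\nabla v\|_p$. We write $(\nabla v)_{ij}=\partial_jv_i$ and $(a\otimes b)_{ij}=a_ib_j$. The divergence and curl of a matrix field are taken row by row.

We assume that $S=\nabla\Phi$ for some $\Phi\in C^1(\R^{d\times d})$, that $S(0)=0$, and that for some $\kappa\in\{0,1\}$ and $c_1,c_2>0$,
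\begin{equation}\label{S}
\begin{aligned}
(S(Z)-S(Z')):(Z-Z')&\ge c_1(\kappa+|Z|+|Z'|)^{p-2}|Z-Z'|^2,\\
|S(Z)-S(Z')|&\le c_2(\kappa+|Z|+|Z'|)^{p-2}|Z-Z'|.
\end{aligned}
\end{equation}
The case $\kappa=0$ is the degenerate one. We set
\[
\langle F(u),w\rangle=\int_\sO S(\nabla u):\nabla w\,\ud x,\qquad
\langle B(v,u),w\rangle=b(v,u,w)=\int_\sO(v\cdot\nabla)u\cdot w\,\ud x .
\]
For all exponents considered below, $p\ge3d/(d+2)$. Hence $b$ is continuous on $X^3$ and $b(v,w,w)=0$.

The noise is that of \cite{NTT}. On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\bP)$ satisfying the usual conditions, $W$ is a Wiener process with Cameron-Martin space $U_0$. The Poisson random measure $\pi$ is independent of $W$ and has $\sigma$-finite intensity $\ud t\otimes\ud\nu$ on $(0,\infty)\times E_0$. The measurable maps $G:H\to L_2(U_0,H)$ and $K:H\times E_0\to H$ satisfy, for some $\rho>0$,
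\begin{equation}\label{GK}
\begin{aligned}
\|G(v)\|_{L_2}^2+\int_{E_0}\|K(v,\xi)\|_2^2\,\ud\nu&\le\rho(1+\|v\|_2^2),\\
\|G(u)-G(v)\|_{L_2}^2+\int_{E_0}\|K(u,\xi)-K(v,\xi)\|_2^2\,\ud\nu&\le\rho\|u-v\|_2^2 .
\end{aligned}
\end{equation}

\section{The main results}\label{sec:results}

\begin{defn}\label{def}
A pathwise solution of \eqref{spde} is an adapted c\`adl\`ag $H$-valued process $u$, with paths in $L^p(0,T;X)$, such that almost surely, for all $t\in[0,T]$ and in $X'$,
\begin{equation}\label{eq}
\begin{split}
u(t)+\int_0^t[F(u)+B(u,u)-f]\,\ud s&=u_0+\int_0^tG(u(s-))\,\ud W\\
&\quad+\int_{(0,t]}\int_{E_0}K(u(s-),\xi)\,\ud\hat\pi .
\end{split}
\end{equation}
\end{defn}

The two thresholds, corresponding to $\kappa=1$ and $\kappa=0$, are
\[
p_1=\frac{4(d+2)}{d+6},\qquad p_0=\frac{4d}{d+2}.
\]
For $d=3$ we have $p_1=20/9$ and $p_0=12/5$.

\begin{thm}\label{thm:main}
Let $\sO\subset\R^d$ be a bounded open set and assume \eqref{S} and \eqref{GK}. Suppose that $p>2$ and $p\ge p_\kappa$, and that $p\le4$ if $\kappa=0$. Then for all $u_0\in L^2(\Omega,\mathcal F_0;H)$ and $f\in L^{p'}(0,T;X')$ there exists a unique pathwise solution $u$ of \eqref{spde}. It satisfies
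\begin{equation}\label{energy}
\bE\sup_{[0,T]}\|u\|_2^2+\bE\int_0^T\|u\|_X^p\,\ud t\le C\Big(1+\bE\|u_0\|_2^2+\int_0^T\|f\|_{X'}^{p'}\,\ud t\Big).
\end{equation}
If $v$ is the solution with initial condition $v_0$, then for all $t\in[0,T]$,
\begin{equation}\label{stab}
\bE\Big[\exp\Big(-C\int_0^t(1+\|v\|_X^p)\,\ud s\Big)\|u(t)-v(t)\|_2^2\Big]\le\bE\|u_0-v_0\|_2^2 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\sO\subset\R^3$ be a smooth bounded domain and $T>0$. Let $S$ be any stress satisfying \eqref{S} with $2<p<p_\kappa$. Then there exists $f\in L^{p'}(0,T;X')$ for which \eqref{spde}, with $G=K=0$ and $u_0=0$, has two distinct solutions
\[
u_\pm\in C([0,T];H)\cap L^p(0,T;X),\qquad\partial_tu_\pm\in L^{p'}(0,T;X').
\]
Both satisfy the energy equality.
\end{thm}

Thus, for $d=3$ and a nondegenerate stress of order $p>2$, pathwise uniqueness holds for all admissible data if and only if $p\ge20/9$.

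\section{Estimates for the convective term}\label{sec:conv}

In this section and the next, $p$ is as in Theorem \ref{thm:main}. We put
\[
\bar p=\min\{p,4\},\qquad\vartheta=\max\Big\{0,\frac{2d}{\bar p}-\frac d2-1\Big\}.
\]
The condition $p\ge p_1$ is equivalent to $\vartheta\le2-4/\bar p$, and $p\ge p_0$ is equivalent to $\vartheta=0$. Therefore $\vartheta=0$ if $\kappa=0$, and in all cases
\begin{equation}\label{theta}
\vartheta<1,\qquad\frac{4-\bar p}{1-\vartheta}\le\bar p,\qquad\vartheta\le\bar p-2 .
\end{equation}

\begin{lem}\label{lem:b}
For $u,v,w\in X$ let $D_u(w)=\int_\sO(\kappa+|\nabla u|)^{p-2}|\nabla w|^2\,\ud x$. Then
\begin{align}
|b(v,u,w)|&\lesssim\|v\|_2^{1-\vartheta}\|\nabla v\|_2^\vartheta\,(1+\|u\|_X)^{(4-\bar p)/2}D_u(w)^{1/2},\label{b1}\\
|b(v,u,w)|&\lesssim\|v\|_2^{1-\vartheta}\|\nabla v\|_2^\vartheta\,\|u\|_X\|w\|_X.\label{b2}
\end{align}
\end{lem}

\begin{proof}
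By density we may take $u,v,w\in\sV(\sO)$. On $\R^d$ let $\Theta_{ik}=(-\Delta)^{-1}(\partial_iv_k-\partial_kv_i)$. This matrix is antisymmetric, and $\sum_k\partial_k\Theta_{ik}=v_i$. We integrate by parts. The term $\Theta_{ik}\partial_i\partial_ku_j$ sums to zero, so that
\begin{equation}\label{jac}
b(v,u,w)=-\sum_{i,j,k}\int_\sO\Theta_{ik}\,\partial_iu_j\,\partial_kw_j\,\ud x .
\end{equation}
Let $q=\bar p/(\bar p-2)$ and $1/s=\min\{1/2,1/q+1/d\}$, so that $\vartheta=d(1/2-1/s)$. The function $|\Theta|$ is dominated by the Riesz potential of order one of $|v|$. The Hardy-Littlewood-Sobolev inequality (or Young's, if $1/q+1/d>1/2$) and the Gagliardo-Nirenberg inequality give
\[
\|\Theta\|_{L^q(\sO)}\lesssim\|v\|_s\lesssim\|v\|_2^{1-\vartheta}\|\nabla v\|_2^\vartheta .
\]
Since $1/q+2/\bar p=1$, \eqref{b2} follows from \eqref{jac}. For \eqref{b1} we use
\[
|\nabla u|\le(\kappa+|\nabla u|)^{(4-\bar p)/2}(\kappa+|\nabla u|)^{(p-2)/2}
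\]
and H\"older's inequality, with $\frac1q+\frac{4-\bar p}{2\bar p}+\frac12=1$.
\end{proof}

Since the noise has only second moments, we need a truncation. For $1\le R\le\infty$ let
\[
\Pi_Rv=\min\{1,R/\|v\|_2\}\,v,\qquad\sA_R(v)=F(v)+B(\Pi_Rv,v).
\]
The operator $\sA_\infty$ is the drift of \eqref{spde}.

\begin{prop}\label{prop:mono}
The operator $\sA_R:X\to X'$ is continuous. For $u,v\in X$, with $C$ independent of $R$,
\begin{align}
\langle\sA_R(u)-\sA_R(v),u-v\rangle&\ge-C(1+\|v\|_X^p)\|u-v\|_2^2,\label{mono}\\
\langle\sA_R(v),v\rangle&\ge c_1\|v\|_X^p,\label{coer}\\
\|\sA_R(v)\|_{X'}&\le C(1+\|\Pi_Rv\|_2)(1+\|v\|_X^{p-1}).\label{growth}
\end{align}
\end{prop}

\begin{proof}
Continuity and \eqref{coer} are clear, and \eqref{growth} follows from \eqref{b2} because $1+\vartheta\le p-1$.

Let $w=u-v$, $y=\Pi_Ru-\Pi_Rv$ and $D=D_v(w)$. As $b(\Pi_Ru,w,w)=0$, the left side of \eqref{mono} is at least $c_1D+b(y,v,w)$. The map $\Pi_R$ is the projection on a ball of $H$, and $s\mapsto\min\{1,R/s\}$ is $1$-Lipschitz. Hence
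\[
\|y\|_2\le\|w\|_2,\qquad\|\nabla y\|_2\le\|\nabla w\|_2+\|w\|_2\|\nabla v\|_2 .
\]
If $\vartheta>0$, then $\kappa=1$ and $\|\nabla w\|_2^2\le D$. With $M=1+\|v\|_X$, \eqref{b1} and Young's inequality give
\begin{align*}
|b(y,v,w)|&\le CM^{\frac{4-\bar p}2}\|w\|_2^{1-\vartheta}D^{\frac{1+\vartheta}2}+CM^{\frac{4-\bar p}2+\vartheta}\|w\|_2D^{\frac12}\\
&\le c_1D+C\big(M^{\frac{4-\bar p}{1-\vartheta}}+M^{4-\bar p+2\vartheta}\big)\|w\|_2^2 .
\end{align*}
By \eqref{theta}, both exponents of $M$ are at most $p$.
\end{proof}

\section{Global pathwise solution}\label{sec:path}

\subsection{Pathwise uniqueness}\label{sec:uniq}
Let $u,v$ be two solutions on the same stochastic basis, and let $w=u-v$. By \eqref{growth} their drifts belong almost surely to $L^{p'}(0,T;X')$. The It\^o formula of Gy\"ongy and Krylov \cite{GK} for $\|w\|_2^2$ therefore applies. Together with \eqref{mono} and \eqref{GK} it gives
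\[
\ud\|w\|_2^2\le C(1+\|v\|_X^p)\|w\|_2^2\,\ud t+\ud\mathcal M ,
\]
where $\mathcal M$ is a local martingale. Hence $\exp(-C\int_0^t(1+\|v\|_X^p)\ud s)\|w(t)\|_2^2$ is a nonnegative local supermartingale. Fatou's lemma yields \eqref{stab}, and uniqueness follows.

\subsection{Pathwise solution}
We use the following case ($\beta=0$, no large jumps) of \cite[Theorem 1.2]{BLZ}. Let $\sA(t,\cdot):X\to X'$ be jointly measurable and hemicontinuous. Suppose that it satisfies \eqref{mono} and, for some $c>0$ and $\varphi\in L^1(0,T)$,
\[
\langle\sA(t,v),v\rangle\ge c\|v\|_X^p-\varphi(t),\qquad\|\sA(t,v)\|_{X'}^{p'}\le\varphi(t)+C\|v\|_X^p .
\]
Then, under \eqref{GK}, equation \eqref{eq} with drift $\sA$ has a unique solution for every $u_0\in L^2(\Omega,\mathcal F_0;H)$.

For $R\in\mathbb N$, Proposition \ref{prop:mono} allows us to take $\sA=\sA_R-f$. We call $u^R$ the solution. By \eqref{coer}, the It\^o formula and the Burkholder-Davis-Gundy and Gr\"onwall inequalities, $u^R$ satisfies \eqref{energy} with $C$ independent of $R$. In particular $\Omega_R=\{\sup_t\|u^R\|_2<R\}$ has probability $1-O(R^{-2})$.

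Let $R'>R$, and let $\tau$ be the first time at which $\|u^R\|_2$ or $\|u^{R'}\|_2$ exceeds $R$, with $\tau=T$ if there is none. Before $\tau$ both processes have the drift $\sA_\infty-f$. The computation of Section \ref{sec:uniq}, stopped at $\tau$, shows that they agree on $[0,\tau]$. On $\Omega_R$, right-continuity then forces $\tau=T$. Thus the sequence $u^R$ is almost surely eventually constant. Its limit solves \eqref{eq} and satisfies \eqref{energy} by Fatou's lemma. Theorem \ref{thm:main} is proved.\qed

\section{Relaxation of the difference equation}\label{sec:relax}

In Sections \ref{sec:relax}--\ref{sec:exact} we have $d=3$, $2<p<p_\kappa$ and $G=K=0$. We denote by $\M$ the space of traceless $3\times3$ matrices and by $\B$ the open unit ball. Let
\begin{gather*}
\Sigma(Z,Y)=\tfrac12\big(S(Z+Y)-S(Z-Y)\big),\qquad\omega(Z,Y)=(\kappa+|Z|+|Y|)^{p-2},\\
\Psi(Z,Y)=\tfrac12\big(\Phi(Z+Y)+\Phi(Z-Y)\big)-\Phi(Z).
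\end{gather*}
Then $\Psi(Z,\cdot)$ is convex with gradient $\Sigma(Z,\cdot)$, and \eqref{S} gives
\begin{equation}\label{Sigma}
\begin{gathered}
\Psi\simeq\omega|Y|^2,\qquad|\Sigma|+|\nabla_Z\Psi|\lesssim\omega|Y|,\\
(\Sigma(Z,Y)-\Sigma(Z,Y')):(Y-Y')\gtrsim|Y-Y'|^p,\\
|\Sigma(Z,Y)-\Sigma(Z',Y')|\lesssim\big(\omega(Z,Y)+\omega(Z',Y')\big)\big(|Z-Z'|+|Y-Y'|\big).
\end{gathered}
\end{equation}
The fields $\tilde u\pm\tilde w$ solve \eqref{spde} with the same force $f$ exactly when, in $X'$,
\begin{gather}
\partial_t\tilde w+\dv(\tilde u\otimes\tilde w+\tilde w\otimes\tilde u)=\dv\Sigma(\nabla\tilde u,\nabla\tilde w),\label{diff}\\
f=\partial_t\tilde u+\dv(\tilde u\otimes\tilde u+\tilde w\otimes\tilde w)-\tfrac12\dv\big(S(\nabla\tilde u+\nabla\tilde w)+S(\nabla\tilde u-\nabla\tilde w)\big).\label{force}
\end{gather}
We regard \eqref{force} as the definition of $f$. We are then free to choose $\tilde u$, and we need a nonzero solution of \eqref{diff} with $\tilde w(0)=0$. This section shows which stresses can replace $\Sigma$ in \eqref{diff} when $\tilde u$ is allowed to oscillate.

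\subsection{Effective stresses}
For a matrix field $M$ on a bounded open set $D$, let
\[
[M]_D=\sup\Big\{\int_DM:\nabla\phi\ :\ \phi\in C^\infty(\R^3;\R^3),\ \dv\phi=0,\ \|\nabla\phi\|_{L^p(D)}\le1\Big\}.
\]
This seminorm is at most $\|M\|_{L^{p'}(D)}$ and vanishes on scalar multiples of the identity $I$. Moreover $\|\dv M\|_{X'}\le[M]_\sO$. If $D_i\subset D$ are disjoint open sets, H\"older's inequality gives
\begin{equation}\label{subadd}
[M]_D\le\Big(\sum_i[M]_{D_i}^{p'}\Big)^{1/p'}+\|M\|_{L^{p'}(D\setminus\bigcup D_i)} .
\end{equation}

\begin{defn}
For $Z,Y\in\M$ and $A>0$, we denote by $\sH_A(Z,Y)$ the set of $\sigma\in\R^{3\times3}$ such that, for every $\eta>0$, there exist $U,z\in\sV(\B)$ with
\[
|\nabla U|<A,\qquad[\Sigma(Z+\nabla U,Y+\nabla z)-\sigma]_\B<\eta .
\]
\end{defn}

\begin{lem}\label{lem:fill}
Let $Z,Y,\sigma$ and $A>0$ be continuous on $\overline D$, with $\sigma\in\sH_A(Z,Y)$ at every point. For every $\eta>0$ there exist $U,z\in\sV(D)$ with
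\[
|\nabla U|<A,\qquad|U|+|z|\le\eta,\qquad[\Sigma(Z+\nabla U,Y+\nabla z)-\sigma]_D\le\eta .
\]
\end{lem}

\begin{proof}
Let $\eta'>0$. For each $x_0\in D$, fix a pair $(U,z)$ on $\B$ for the data at $x_0$ and a tolerance smaller than $\eta'$. Rescale it as $\varrho\,(U,z)((x-x_0)/\varrho)$ to the ball $D_\varrho$ of centre $x_0$ and radius $\varrho$. The gradients are bounded independently of $\varrho$. By continuity, for all small $\varrho$ the first two requirements hold on $D_\varrho$, and the seminorm on $D_\varrho$ is at most $C\eta'|D_\varrho|^{1/p'}$. By Vitali's covering theorem, finitely many disjoint such balls cover $D$ up to a set of arbitrarily small measure. We set $U=z=0$ on that set, apply \eqref{subadd} and take $\eta'$ small.
\end{proof}

Below, ``periodic'' refers to a unit cubic lattice of arbitrary orientation, and $\langle\cdot\rangle$ is the mean. Fix $Z\in\M$. For a smooth periodic divergence-free field $U$ and $Y\in\M$, let
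\[
\Psi_U(Y)=\min_z\big\langle\Psi(Z+\nabla U,Y+\nabla z)\big\rangle,\qquad
\sigma_U(Y)=\big\langle\Sigma(Z+\nabla U,Y+\nabla z_Y)\big\rangle .
\]
The minimum is over periodic divergence-free $z\in W^{1,p}_{\rm loc}$, and $z_Y$ is a minimizer. Convexity and the Euler-Lagrange equation give
\begin{equation}\label{subgrad}
\sigma_U(Y):(Y-Y_0)\ge\Psi_U(Y)-\Psi_U(Y_0),\qquad Y_0\in\M .
\end{equation}

\begin{lem}\label{lem:convex}
The set $\sH_A(Z,Y)$ is closed, convex and invariant under addition of $\R I$. It contains $\sigma_U(Y)$ whenever $|\nabla U|<A$.
\end{lem}

\begin{proof}
Closedness and invariance are immediate. We first show that if $M\in L^{p'}_{\rm loc}$ is periodic and $\dv M$ is a gradient, then
\begin{equation}\label{per}
[M(k\,\cdot)-\langle M\rangle]_\B\to0\qquad\text{as }k\to\infty .
\end{equation}
Indeed $M-\langle M\rangle=\mathsf pI+\curl M^\sharp$ with periodic $\mathsf p\in L^{p'}_{\rm loc}$ and $M^\sharp\in W^{1,p'}_{\rm loc}$. For $\zeta\in C_c^\infty(\B)$, the field $k^{-1}\curl(\zeta M^\sharp(k\,\cdot))$ has seminorm zero. So the upper limit in \eqref{per} is at most $C\|1-\zeta\|_{L^{p'}(\B)}$, which can be made arbitrarily small.

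Let $|\nabla U|<A$. Then \eqref{per} applies to $M=\Sigma(Z+\nabla U,Y+\nabla z_Y)$. Write $U-\langle U\rangle=\curl U^\sharp$ and put $U_k=k^{-2}\curl(\zeta U^\sharp(k\,\cdot))$, with $0\le\zeta\le1$. Then $\nabla U_k=\zeta\nabla U(k\,\cdot)+O(1/k)$. Define $z_k$ in the same way from a smooth approximation of $z_Y$. By \eqref{Sigma}, $\Sigma(Z+\nabla U_k,Y+\nabla z_k)$ is as close as we wish to $M(k\,\cdot)$ in $L^{p'}(\B)$. For this we choose first the approximation of $z_Y$, then $\zeta$, then $k$. Hence $\sigma_U(Y)\in\sH_A(Z,Y)$.

Finally let $\sigma_1,\sigma_2\in\sH_A(Z,Y)$ and $0<\lambda<1$. Being a real $3\times3$ matrix, $\sigma_1-\sigma_2$ has a real unit eigenvector $n$. Let $M=\sigma_1$ where the fractional part of $n\cdot y$ is less than $\lambda$, and $M=\sigma_2$ elsewhere. Then $\dv M$ is a gradient, so \eqref{per} holds. We apply Lemma \ref{lem:fill} in the interiors of the two parts of $\B$ where $M(k\,\cdot)$ is constant. This gives $\lambda\sigma_1+(1-\lambda)\sigma_2\in\sH_A(Z,Y)$.
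\end{proof}

\subsection{A sliding bar}
We now build a structure which yields to a prescribed gradient $Y_0$ but resists a second one, $Y$.

\begin{lem}\label{lem:alg}
There exists $c>0$ such that, for all $Y_0,Y\in\M$, one can find unit vectors $a,m$ with
\[
a\cdot Y_0m=0,\qquad a\cdot m\ge c,\qquad|a\cdot Ym|\ge c\dist(Y,\R Y_0).
\]
\end{lem}

\begin{proof}
It suffices to treat orthonormal pairs $(Y_0,Y)$. We claim that there exist $a,m$ with $a\cdot Y_0m=0$, $a\cdot m\ne0$, $a\cdot Ym\ne0$, and with $Y_0m\neq0$ or $Y_0^Ta\ne0$. The last property allows us to restore the first one after a small perturbation of $Y_0$, by a small change of $a$ or $m$. So the lemma follows from the claim by compactness.

Suppose that the claim is false. For $m$ in a dense set, $Y_0m\times m\ne0$. The vectors $a\perp Y_0m$ with $a\cdot m\ne0$ are then dense in $(Y_0m)^\perp$, and they all satisfy $a\cdot Ym=0$. Hence $Ym\times Y_0m=0$ for all $m$. Likewise $Y^Ta\times Y_0^Ta=0$ for all $a$.

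If $Y_0$ has rank one, these two identities give $Y\in\R Y_0$. If its rank is at least two, write $Ym=\lambda(m)Y_0m$ where $Y_0m\neq0$. Polarization gives $(\lambda(m)-\lambda(m'))\,Y_0m\times Y_0m'=0$. So $\lambda$ is constant, and again $Y\in\R Y_0$. This contradicts orthonormality.
\end{proof}

\begin{lem}\label{lem:bar}
Let $Z,Y_0,Y\in\M$, $A>0$ and $A\ge4|Z|$. There exist smooth periodic divergence-free fields $U_k$ with $|\nabla U_k|<A$ and
\[
\limsup_{k\to\infty}\Psi_{U_k}(Y_0)\le C\omega(Z,Y_0)|Y_0|^2,\qquad
\liminf_{k\to\infty}\Psi_{U_k}(Y)\ge c_3A^{p-2}\dist(Y,\R Y_0)^2 ,
\]
where $C,c_3>0$ depend only on $S$.
\end{lem}

\begin{proof}
Take $a,m$ from Lemma \ref{lem:alg}, and orthonormal coordinates $y=(y',y_3)$ whose third axis is $m$. Let $n=a/(a\cdot m)$ and $\theta=k\,n\cdot y$, where $k\in\mathbb N$. A $1$-periodic function of $\theta$ is $1$-periodic in $y_3$.

Let $e\perp n$, let $\zeta(y')$ be smooth with compact support in the unit square, and let $g$ be smooth and $1$-periodic with mean zero. Denote by $g^{(-1)}$ and $g^{(-2)}$ its periodic primitives of mean zero. The field
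\[
\mathsf v=k^{-2}|n|^{-2}\dv\big(\zeta g^{(-2)}(\theta)(e\otimes n-n\otimes e)\big),
\]
extended periodically in $y'$, is divergence-free with mean zero, and
\begin{equation}\label{osc}
k\mathsf v=\zeta g^{(-1)}(\theta)e+O(1/k),\qquad\nabla\mathsf v=\zeta g(\theta)\,e\otimes n+O(1/k).
\end{equation}

We fix, independently of the data, cut-off functions $0\le\zeta_1,\zeta_2,\zeta_3\le1$ supported in a disc inside the unit square, with $\zeta_1\not\equiv0$ and $\zeta_{i+1}=1$ on $\supp\zeta_i$. We also fix smooth $1$-periodic functions $g_1,g_2,g_3$, of means $1,0,0$, such that $|g_2|\le1$, $g_2=1$ on $\supp g_1$ and $g_3=-1$ on $\supp g_2$. With a unit vector $e\perp n$, \eqref{osc} provides $U_k$ such that
\[
\nabla U_k=\frac A{2|n|}\,\zeta_2g_2(\theta)\,e\otimes n+O(1/k).
\]

\noindent\underline{Step 1: the upper bound.}
The matrix $L=(Y_0m)\otimes n-Y_0$ is traceless and $Lm=0$. So $Ly$ is a divergence-free field depending only on $y'$. We cut off its third component and the stream function of its first two. This gives a periodic divergence-free $z_0$ with $|\nabla z_0|\lesssim|Y_0|$ and $\nabla z_0=L$ over the disc. Since $Y_0m\perp n$, \eqref{osc} gives a test field $z_k$ with
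\[
\nabla z_k=\nabla z_0+\zeta_3g_3(\theta)\,(Y_0m)\otimes n+O(1/k).
\]
Where $\zeta_2g_2(\theta)\ne0$ we have $Y_0+\nabla z_k=O(1/k)$. Elsewhere $\nabla U_k=O(1/k)$ and $|Y_0+\nabla z_k|\le C|Y_0|+O(1/k)$. The first inequality follows from \eqref{Sigma}.

\smallskip
\noindent\underline{Step 2: the lower bound.}
The rows of $M=a\otimes m-(a\cdot m)I$ are orthogonal to $n$, and $\zeta_1a\otimes m$ is divergence-free. We apply \eqref{osc} to each row of $M$, with $g=g_1'$. This gives a periodic divergence-free matrix field of mean $\langle\zeta_1\rangle a\otimes m$ which equals
\[
\zeta_1a\otimes m+\zeta_1(g_1(\theta)-1)M+O(1/k)=\zeta_1(a\cdot m)I+\zeta_1g_1(\theta)M+O(1/k).
\]
We pair it with the traceless field $Y+\nabla z_Y$. The latter is bounded in $L^p$ uniformly in $k$, as one sees by comparing with $z=0$. We obtain
\[
\langle\zeta_1\rangle\,a\cdot Ym=\big\langle\zeta_1g_1(\theta)M:(Y+\nabla z_Y)\big\rangle+O(1/k).
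\]
Where $\zeta_1g_1(\theta)\ne0$ we have $|Z+\nabla U_k|\ge A/8$ for large $k$. The Cauchy-Schwarz inequality and \eqref{Sigma} give $\liminf\Psi_{U_k}(Y)\gtrsim A^{p-2}|a\cdot Ym|^2$.
\end{proof}

The conclusion of this section is that any sufficiently dissipative stress is attainable.

\begin{prop}\label{prop:hull}
There exists $C_0\ge1$, depending only on $S$, such that $\sigma\in\sH_A(Z,Y)$ whenever $A\ge4|Z|$ and
\begin{equation}\label{hull}
\sigma:Y\ge C_0\big(\omega(Z,Y)|Y|^2+A^{2-p}|\sigma|^2\big).
\end{equation}
\end{prop}

\begin{proof}
If $Y=0$, then $\sigma=0$ and there is nothing to prove. Otherwise, with $\omega=\omega(Z,Y)$, \eqref{hull} implies
\begin{equation}\label{hull2}
|\sigma|\le C_0^{-1}A^{p-2}|Y|,\qquad\omega\le C_0^{-2}A^{p-2}.
\end{equation}
Suppose that $\sigma\notin\sH_A(Z,Y)$. By Lemma \ref{lem:convex} there exists $M\in\M\setminus\{0\}$ with
\[
\sup\{\sigma':M\ :\ \sigma'\in\sH_A(Z,Y)\}<\sigma:M .
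\]
Let $Y_0=Y-sM$, $s>0$, be the point where this ray leaves the cylinder
\[
\{\lambda Y+Y'\in\M:\ 0\le\lambda\le2,\ Y'\perp Y,\ |Y'|\le|Y|\},
\]
and write $Y_0=\lambda Y+Y'$. By \eqref{subgrad} and Lemma \ref{lem:bar},
\[
\liminf_k\,\sigma_{U_k}(Y):(Y-Y_0)\ge c_3A^{p-2}\dist(Y,\R Y_0)^2-C_4\,\omega|Y|^2 ,
\]
with $C_4$ depending only on $S$. Since $\sigma_{U_k}(Y)\in\sH_A(Z,Y)$, we reach a contradiction if we show that the right side is at least $\sigma:(Y-Y_0)$.

If $\lambda=0$ or $|Y'|=|Y|$, then $\dist(Y,\R Y_0)\ge|Y|/3$ and $|Y-Y_0|\le2|Y|$. The inequality then follows from \eqref{hull2} for large $C_0$. If $\lambda=2$, then $\dist(Y,\R Y_0)\ge|Y'|/3$, and
\[
\sigma:(Y-Y_0)=-\sigma:Y-\sigma:Y'\le-\sigma:Y+\frac9{4c_3}A^{2-p}|\sigma|^2+\frac{c_3}9A^{p-2}|Y'|^2 .
\]
The inequality follows from \eqref{hull} when $C_0\ge\max\{C_4,9/(4c_3)\}$.
\end{proof}

\section{Construction of a subsolution}\label{sec:sub}

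We next construct fields $u,w$ and a stress $\sigma$ which satisfy \eqref{diff}, with $\sigma$ in place of $\Sigma$, together with \eqref{hull}. The field $u$ is a small intense vortex, on which $w$ is almost constant. The stress carries the energy produced there to the region where $w$ is dissipated.

\subsection{The profiles}
Let $\ell\ge2$ be an integer and $h=\partial_3^\ell|y|^{-1}$. This is a zonal harmonic function, homogeneous of degree $-\ell-1$. The Legendre polynomials have simple zeros and do not vanish at $\pm1$, so $\nabla h\neq0$ for $y\ne0$. By homogeneity $(\nabla^2h)y=-(\ell+2)\nabla h$. Thus $\nabla^2h$ is a nonzero symmetric traceless matrix, and so has rank at least two.

\begin{lem}\label{lem:prof}
There exist nonzero fields $V,P\in\sV(\B)$, a smooth divergence-free field $Q$ on $\R^3$, and a $C^1$ matrix field $\Gamma$ vanishing for $|y|\ge3$, such that:
\begin{enumerate}
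\item[(i)] $P=e_2$ near $\supp V$, and $Q=\nabla h$ for $|y|\ge1$;
\item[(ii)] each of $V,P,Q$ is the sum of a smooth gradient and the divergence of a smooth matrix field supported in $\B$;
\item[(iii)] $\dv\Gamma-\partial_2V$ is a gradient, and $\Gamma:\nabla P=0$;
\item[(iv)] $\psi:=\Gamma:\nabla Q$ is positive for $|y|<3$, and $\psi\ge c|\Gamma|^2$ for some $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fields in $\sV(\B)$ have mean zero, so they all satisfy (ii).

\smallskip
\noindent\underline{Step 1: the field $Q$.}
Let $\phi_0$ be smooth and equal to $|y|^{-1}$ for $|y|\ge1/2$. The field $Q^0=\nabla\partial_3^\ell\phi_0-(\partial_3^{\ell-1}\Delta\phi_0)e_3$ is divergence-free, satisfies (ii), and equals $\nabla h$ for $|y|\ge1/2$. We add to it a field of $\sV(\B)$ which depends linearly on $M\in\M$ and equals $My$ for $|y|\le1/2$. Call the sum $Q$.

For small $M$, $\nabla Q$ has rank at least two for $|y|\ge1/2$. The traceless matrices of rank at most one form a four-parameter family. Hence the $M$ for which $\nabla Q^0(y)+M$ has rank at most one for some $y$ form a seven-parameter family in the eight-dimensional space $\M$. This is a null set, so we can choose $M$ such that $\nabla Q$ has rank at least two everywhere.

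\smallskip
\noindent\underline{Step 2: the fields $P$ and $V$.}
The function $\Delta Q_1$ has compact support in $\B$. It is not identically zero, since $Q_1$ is nonzero and decays at infinity. So there exists $y_0\in\B$ at which $\partial_2\Delta Q_1\ne0$ and $\nabla Q_1\ne0$. Choose a vector $e$ with $e\times\nabla Q_1(y_0)\ne0$. Choose a closed ball $D\subset\B$, centred at $y_0$, which lies in a flow box of the vector field $e\times\nabla Q_1$.

Let $P=\curl(\zeta y_3e_1)$, where $\zeta$ is supported in $D$ and equals $1$ near $y_0$. Then $P_1\equiv0$, and $P=e_2$ near $y_0$. Take $\phi$ smooth and supported in that neighbourhood, with $J_0:=\int\phi\,\partial_2\Delta Q_1>0$. We set
\[
V=(\Delta\phi)e_1-\nabla\partial_1\phi,\qquad\Gamma_0=e_1\otimes\nabla\partial_2\phi .
\]
Then $\dv\Gamma_0-\partial_2V$ is a gradient and $\int\Gamma_0:\nabla Q=J_0$.

\smallskip
\noindent\underline{Step 3: positivity on $D$ and near $|y|=3$.}
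Let $\eta>0$. For $g\in C_c^\infty(\B)$, the field $\Gamma_1=e_1\otimes(\nabla g\times e)$ is divergence-free, and $\Gamma_1:\nabla Q=(e\times\nabla Q_1)\cdot\nabla g$. Integrating along the flow, we choose $g$ so that $(\Gamma_0+\Gamma_1):\nabla Q=\eta$ on $D$.

Let $\Gamma_2=\eta\nabla^2(\chi h)$. Here $\chi$ is a function of $\varrho=|y|$ which is smooth for $\varrho<3$, vanishes for $\varrho\le1$ and equals $(3-\varrho)_+^4$ for $\varrho\ge2$. Then $\dv\Gamma_2$ is a gradient. For $2\le\varrho<3$, harmonicity and homogeneity of $h$ give
\[
\eta^{-1}\Gamma_2:\nabla Q=\chi|\nabla^2h|^2-\frac{2(\ell+2)}\varrho\chi'|\nabla h|^2+\frac{(\ell+1)(\ell+2)}{\varrho^2}\Big(\chi''-\frac{\chi'}\varrho\Big)h^2 .
\]
All three terms are nonnegative, and the second is at least $c(3-\varrho)^3$. On the other hand $|\Gamma_2|^2\lesssim(3-\varrho)^4$.

\smallskip
\noindent\underline{Step 4: redistribution.}
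Let $\psi_*=(\Gamma_0+\Gamma_1+\Gamma_2):\nabla Q$, and consider the connected open set $D'=\{|y|<2\}\setminus D$. The terms $\Gamma_1$ and $\Gamma_2$ do not contribute to $\int_{\R^3}\psi_*$. Therefore $\int_{D'}\psi_*=J_0-O(\eta)>0$ for small $\eta$. Also $\psi_*>0$ near $\partial D'$. So there is a smooth $\psi>0$ on $\{|y|<3\}$ such that $\psi-\psi_*\in C_c^\infty(D')$ has integral zero. We write $\psi-\psi_*=\dv J$ with $J\in C_c^\infty(D';\R^3)$.

Since $\nabla Q$ has rank at least two, the linear map $(\beta_i)_{i\le3}\mapsto\sum_i\beta_i\times\nabla Q_i$ is onto $\R^3$ at each point. It therefore has a smooth right inverse, and $J=\sum_i\beta_i\times\nabla Q_i$ with $\beta_i\in C_c^\infty(D';\R^3)$. Let $\Gamma_3$ have rows $\curl\beta_i$. Then $\dv\Gamma_3=0$ and $\Gamma_3:\nabla Q=\dv J$.

The sum $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2+\Gamma_3$ satisfies (iv). On $D\supset\supp P$ only its first row is nonzero, while $P_1\equiv0$. This gives (iii).
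\end{proof}

\subsection{The scales}
We may assume that $0\in\sO$. We choose $\beta\ge1/2$, with $\beta=1/2$ if $\kappa=1$, and $\alpha$ such that
\begin{equation}\label{alpha}
\frac{1+2\beta}{4-p}<\alpha<\frac{1+3\beta}p,\qquad\alpha(3-p)<2\beta .
\end{equation}
The first interval is nonempty exactly when $p<(4+12\beta)/(2+5\beta)$. This bound equals $20/9$ for $\beta=1/2$ and tends to $12/5$ as $\beta\to\infty$. \emph{This is where the hypothesis $p<p_\kappa$ is used.} The last condition in \eqref{alpha} holds for $\alpha$ near the left end of the interval, because $p>2$. Note that $\alpha>1$.

For $0<t\le T_0\le1$ we put
\[
r=t^\beta,\qquad A=t^{-\alpha},\qquad\ep=\ep_0A^{3-p}r^2,\qquad\delta=t^N,\qquad\mu=8C_0\,r^2/t .
\]
By \eqref{alpha},
\begin{equation}\label{scales}
\ep\to0\ \text{ and }\ A\ep t\to\infty\ \text{ as }t\to0,\qquad\int_0^{T_0}A^pr^3\,\ud t<\infty .
\end{equation}
We fix $\ell\geq4$ so large that $r^{\ell-1}=o(\ep/(At))$, and then the profiles of Lemma \ref{lem:prof}. After that we choose $N$ large, $\ep_0$ small, a constant $L$ large and $T_0$ small, in this order. We define
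\begin{equation}\label{uw}
u=Ar\,V(x/r),\qquad w=\delta\,(P+\ep Q)(x/r)+v .
\end{equation}
The corrector $v$ restores the boundary condition. It solves the Stokes problem
\[
\partial_tv-\mu\Delta v+\nabla\mathsf p=0,\quad\dv v=0,\quad v|_{\partial\sO}=-\delta\ep r^{\ell+2}\nabla h,\quad v(0)=0 .
\]

To estimate $v$ we use the time $s=\int_0^t\mu$, which is a constant multiple of $r^2$. Then $\delta\ep r^{\ell+2}=cs^n$ with $n>3$. Let $g$ be a rescaled copy of $Q$ which equals $\nabla h$ near $\partial\sO$. The field $v'=v+cs^ng$ solves the Stokes problem with zero data and force $cns^{n-1}g-cs^n\Delta g$. Duhamel's formula gives $\|\partial_s^jv'\|_2\lesssim s^{n-j}$ for $j\le2$. We apply the regularity theory of the stationary Stokes system \cite[Ch.~I]{Temam}, first to $\partial_sv'$ and then to $v'$, and find
\begin{equation}\label{v}
\|\partial_sv\|_{H^2}+\|v\|_{H^4}\lesssim s^{n-2}\simeq\delta\ep r^{\ell-2}.
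\end{equation}
In particular $w(t)\in X\cap C^1(\overline\sO)$.

\begin{prop}\label{prop:sub}
Let $A_*=L(1+A\chi(x/r))$, where $\chi$ is a nonnegative cut-off function equal to $1$ for $|y|\le3$ and to $0$ for $|y|\ge4$. There exists a continuous $\sigma$ on $(0,T_0]\times\overline\sO$ such that
\begin{equation}\label{subeq}
\partial_tw+\dv(u\otimes w+w\otimes u)=\dv\sigma\quad\text{in }X',
\end{equation}
and $\sigma\in\sH_{A_*}(\nabla u,\nabla w)$ at every point. Moreover $w$, $\nabla w$, $\sigma$, $\|\partial_t\nabla w\|_p$ and $\|\partial_t\sigma\|_{p'}$ are bounded.
\end{prop}

\begin{proof}
By Lemma \ref{lem:prof}(ii), up to a gradient,
\[
(\partial_t-\mu\Delta)w=\dv\sigma_1,\qquad\supp\sigma_1\subset\{|x|\le r\},\qquad|\sigma_1|\lesssim\delta r/t .
\]
Let $w'=w-\delta P(x/r)$ and $\sigma_2=u\otimes w'+w'\otimes u$, so that $|\sigma_2|\lesssim\delta\ep Ar$. The rest of the convective term is $\delta A(\partial_2V)(x/r)$. Hence \eqref{subeq} holds with
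\[
\sigma=\mu\nabla w+\sigma^\sharp,\qquad\sigma^\sharp=\delta Ar\,\Gamma(x/r)+\sigma_1+\sigma_2 .
\]
For large $N$ the stated bounds hold. Writing $Y=\nabla w$, we also have $(\kappa+|Y|)^{p-2}\le2r^2/t$ for small $t$. For large $L$ we have $A_*\ge4|\nabla u|$ and $2C_0\mu A_*^{2-p}\le1/4$. Since $p-2\le1$, condition \eqref{hull} therefore follows from
\begin{equation}\label{goal}
\sigma^\sharp:Y+\tfrac12\mu|Y|^2\ge C_0|\nabla u|^{p-2}|Y|^2+2C_0A_*^{2-p}|\sigma^\sharp|^2 .
\end{equation}
This is trivial for $|x|\ge3r$. Let $\Lambda=\delta^2A\ep$. By Lemma \ref{lem:prof}(iii) and \eqref{v},
\begin{equation}\label{lead}
\delta Ar\,\Gamma:Y=\Lambda\big(\psi+O(r^{\ell-1})\big),\qquad A_*^{2-p}(\delta Ar)^2\le\frac\Lambda{\ep_0L^{p-2}}\quad\text{for }|x|\le3r .
\end{equation}

Let $|x|\le r$. There $\psi$ is bounded below by a positive constant. We have $|Y|\lesssim\delta/r$, and $|Y|\lesssim\delta\ep/r$ on the support of $u$, because $\nabla P=0$ there. By \eqref{scales},
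\[
|\sigma_1:Y|\lesssim\frac\Lambda{A\ep t}=o(\Lambda),\qquad|\sigma_2:Y|\lesssim\ep\Lambda=o(\Lambda),\qquad|\sigma_1|+|\sigma_2|=o(\delta Ar).
\]
For small $t$, the right side of \eqref{goal} is at most $C\Lambda(\ep_0+\ep_0^{-1}L^{2-p})$, with $C$ independent of $\ep_0$ and $L$. Thus \eqref{goal} holds if $\ep_0$ is small, $L$ is large and $t$ is small.

Let $r\le|x|\le3r$. There $u=0$ and $\sigma^\sharp=\delta Ar\,\Gamma$. Since $\psi\ge c|\Gamma|^2$, for large $L$ the right side of \eqref{goal} is at most $\Lambda\psi$. Since $\nabla^2h\ne0$, we have $|Y|\gtrsim\delta\ep/r$, and so $\mu|Y|^2\gtrsim\Lambda\ep/(At)$. By the choice of $\ell$, this absorbs the error in \eqref{lead}.

We conclude by Proposition \ref{prop:hull}.
\end{proof}

\section{Passage to an exact solution}\label{sec:exact}

We now prove Theorem \ref{thm:sharp}. It suffices to do so on a small interval $[0,T_0]$, since we can then translate in time and extend by zero to the left. Below, $C$ denotes various constants independent of $t$ and $j$.

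\medskip
\noindent\underline{Step 1: an approximate solution.}
Let
\[
\tau(t)=\exp(-t^{-2\alpha}),\qquad t_0=T_0,\qquad\tau_j=\tau(t_j),\qquad t_{j+1}=t_j-\tau_j,\qquad I_j=[t_{j+1},t_j].
\]
Then $t_j\downarrow0$ and $\tau_{j+1}/\tau_j\to1$. We apply Lemma \ref{lem:fill} to $(\nabla u,\nabla w,\sigma,A_*)$ at time $t_j$, with $\eta=\tau_j^5$, and obtain $U_j,z_j\in\sV(\sO)$. Testing the seminorm bound with $w(t_j)+z_j\in X$ and using \eqref{Sigma}, we find
\[
\|w(t_j)+z_j\|_X^{p-1}\lesssim\|\sigma(t_j)\|_{p'}+1\lesssim1 .
\]
Let $\zeta_j$ be a smooth function supported in the interior of $I_j$, with values in $[0,1]$ and total variation $2$. We require that $\zeta_j=1$ on $I_j$ outside a set of measure $\tau_j^3$, and that $|\zeta_j'|\lesssim\tau_j^{-3}$. Put
\[
\tilde u=u+\sum_j\zeta_j(t)U_j,\qquad w^a=w+\sum_j\zeta_j(t)z_j .
\]
The two sums and their time derivatives are $O(\tau^2)$, uniformly in $x$. Furthermore,
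\begin{equation}\label{apr}
|\nabla\tilde u|\lesssim1+A\,\mathbf 1_{\{|x|\le8r\}},\qquad\int_{I_j}\|\partial_t\nabla\tilde u\|_\infty\,\ud t\lesssim t_j^{-\alpha},\qquad\|w^a\|_\infty+\|w^a\|_X\lesssim1 .
\end{equation}
By \eqref{scales}, $\tilde u\in L^p(0,T_0;X)$. Consider the residual
\[
\sR=\partial_tw^a+\dv\big(\tilde u\otimes w^a+w^a\otimes\tilde u-\Sigma(\nabla\tilde u,\nabla w^a)\big).
\]
We always have $\|\sR\|_{X'}\lesssim t^{-C}$. At times when $\zeta_j=1$ we use \eqref{subeq} and compare $\Sigma(\nabla\tilde u,\nabla w^a)-\sigma$ with its value for the data frozen at $t_j$. By \eqref{Sigma}, H\"older's inequality and Proposition \ref{prop:sub}, this gives $\|\sR\|_{X'}\lesssim t^{-C}\tau_j$. Since $p'<2$,
\begin{equation}\label{res}
\int_{I_j}\|\sR\|_{X'}^{p'}\,\ud t\lesssim t_j^{-C}\tau_j^{1+p'} .
\end{equation}

\medskip
\noindent\underline{Step 2: an exact solution of \eqref{diff}.}
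Let $\lambda(t)=\exp(Ct^{1-\alpha})$, with $C$ so large that $-\lambda'/\lambda\ge2\|\nabla\tilde u\|_\infty$. The function $\lambda t^{-C}\tau^{p'-1}$ is bounded, so \eqref{res} gives
\[
\int_0^t\lambda\|\sR\|_{X'}^{p'}\,\ud s\lesssim\tau(t).
\]
On $[t_n,T_0]$ the field $\tilde u$ is smooth. There \eqref{diff} is a monotone equation for $\tilde w$, up to a bounded linear term. It has a unique solution $w_n$ with $w_n(t_n)=w^a(t_n)$, see \cite[Ch.~2]{Lions}. Let $e_n=w_n-w^a$, extended by zero to $t<t_n$. Testing with $e_n$ and using \eqref{Sigma}, we obtain
\[
\frac{\ud}{\ud t}\big(\lambda\|e_n\|_2^2\big)+c\lambda\|e_n\|_X^p\lesssim\lambda\|\sR\|_{X'}^{p'} .
\]
For $n'>n$, the difference $e_{n'}-e_n$ satisfies the same inequality on $[t_n,T_0]$ with right side zero. Hence $(e_n)$ is a Cauchy sequence in $C([0,T_0];H)\cap L^p(0,T_0;X)$. Its limit $e$ satisfies
\begin{equation}\label{e}
\|e(t)\|_2^2+\int_0^t\|e\|_X^p\,\ud s\lesssim\tau(t).
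\end{equation}
Thus $\tilde w=w^a+e$ belongs to $C([0,T_0];H)\cap L^p(0,T_0;X)$, solves \eqref{diff} and vanishes at $t=0$. By \eqref{uw}, $\|w(t)\|_2\gtrsim\delta r^{3/2}$ for small $t$, whereas $\|\tilde w(t)-w(t)\|_2\lesssim\tau(t)^{1/2}$. Therefore $\tilde w\not\equiv0$.

\medskip
\noindent\underline{Step 3: $\tilde w\otimes\tilde w\in L^{p'}((0,T_0)\times\sO)$.}
For $p\ge11/5$ this follows from the embedding of the energy space in $L^{5p/3}$. The following argument covers all $p>2$.

Let $\sE(t)=\int_\sO\Psi(\nabla\tilde u,\nabla\tilde w)\,\ud x$. This function is integrable on $(0,T_0)$, and $\sE\gtrsim\|\tilde w\|_X^p$. We test \eqref{diff} with $\partial_t\tilde w$. By \eqref{Sigma} and \eqref{apr}, we have $|\nabla_Z\Psi|\lesssim t^{-C}+\Psi$, and the square of the $L^2$ norm of the convective term is at most $Ct^{-C}(1+\sE)$. Hence
\[
\sE'\lesssim\big(t^{-C}+\|\partial_t\nabla\tilde u\|_\infty\big)\big(t^{-C}+\sE\big).
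\]
This computation is justified on Galerkin approximations started at any time $s$ with $\tilde w(s)\in X$; they converge to $\tilde w$ by uniqueness for \eqref{diff}. For $t\in I_j$ and almost every $s\in I_{j+1}$, Gr\"onwall's lemma and \eqref{apr} give $\sE(t)\lesssim\exp(Ct^{-\alpha})(1+\sE(s))$. Averaging in $s$, we obtain
\[
\|e(t)\|_X^p\lesssim1+\sE(t)\lesssim\exp(Ct^{-\alpha})/\tau(t).
\]
Ladyzhenskaya's inequality and \eqref{e} now yield
\[
\|e\|_4^4\lesssim\|e\|_2\|e\|_X^{3-p}\|e\|_X^p\lesssim\exp(Ct^{-\alpha})\,\tau^{\frac12-\frac{3-p}p}\,\|e\|_X^p\lesssim\|e\|_X^p ,
\]
because $(3-p)/p<1/2$. As $w^a$ is bounded, $\tilde w\in L^4((0,T_0)\times\sO)$. This suffices, since $2p'<4$.

\medskip
\noindent\underline{Step 4: the force.}
By Lemma \ref{lem:prof}(ii), and since $r^2/t\le1$ and $A^{3-p}r^2\to0$,
\[
\|\partial_tu\|_{X'}+\|u\otimes u\|_{p'}\lesssim\big(Ar^2/t+A^2r^2\big)r^{3/p'}\lesssim A^{p-1}r^{3/p'} .
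\]
The right side belongs to $L^{p'}(0,T_0)$ by \eqref{scales}. Together with Steps 1--3, this shows that the force \eqref{force} belongs to $L^{p'}(0,T_0;X')$. Next, $\|u\|_2^2\lesssim t^{5\beta-2\alpha}\to0$, because $2\alpha<1+3\beta\le5\beta$. So $\tilde u\in C([0,T_0];H)$ and $\tilde u(0)=0$.

The fields $u_\pm=\tilde u\pm\tilde w$ are therefore two distinct solutions starting from rest. They belong to $L^{2p'}((0,T_0)\times\sO)$, so the equation gives $\partial_tu_\pm\in L^{p'}(0,T_0;X')$. We may thus test it with $u_\pm$, which gives the energy equality. Theorem \ref{thm:sharp} is proved.\qed

\section{Examples}\label{sec:ex}

\subsection{The nondegenerate equations}
The stresses $(1+|Z|^2)^{(p-2)/2}Z$ and $\gamma Z+|Z|^{p-2}Z$, with $\gamma>0$, satisfy \eqref{S} with $\kappa=1$. The first one, with $f=0$, gives the equations of \cite[Section 8.1]{NTT}. For $d=3$ they have a unique global pathwise solution for every $p\ge20/9$. In higher dimensions $p_1$ stays below $4$, whereas the classical exponent $(d+2)/2$ is unbounded.

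\begin{rem}\label{rem:73}
The argument of \cite[Section 8.1]{NTT} for $7/3\le p<3$ uses an inequality for the difference $w$ of two solutions. Its left side is homogeneous of degree two in $w$ and has $\|w\|_X$ as a factor. On its right side $\|w\|_X$ occurs only through $\|w\|_X^p$. Replacing $w$ by $\lambda w$ and letting $\lambda\to0$ would give a bound on $\|w\|_X$ in terms of the $H^1$ norm, which is impossible. Theorem \ref{thm:main} proves the statement made there, since $20/9<7/3$.
\end{rem}

\subsection{The degenerate equations}
The stress $|Z|^{p-2}Z$ satisfies \eqref{S} with $\kappa=0$. For this stress with convection, \cite{NTT} obtains only martingale solutions. Theorem \ref{thm:main} gives a unique pathwise solution for $2<p\le4$ if $d=2$, and for $12/5\le p\le4$ if $d=3$. This includes Smagorinsky's exponent $p=3$.

\subsection{Cases not covered}
The force in Theorem \ref{thm:sharp} is rough. We do not decide whether uniqueness holds for $2<p<20/9$ when $f=0$. Identity \eqref{jac} involves the full gradients, so the proof of Theorem \ref{thm:main} does not apply to stresses depending only on the symmetric gradient. Finally, we do not treat the degenerate stress for $p>4$, nor the optimality of $p_\kappa$ for $d\ge4$.

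\end{document}
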